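# A short proof of the time-dependent Helmholtz conditions for semi-basic 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a time-dependent semispray and $\theta$ a semi-basic 1-form. Bucataru and Constantinescu proved that $\mathcal L_S\theta$ is closed if and only if four Helmholtz conditions and a dual symmetry condition hold. We give a short proof directly from the definitions. One lemma, consisting of four applications of the Leibniz rule, gives both directions. Applying the lemma a second time shows that two of the five conditions are redundant. The other three are independent.

## 1. Statement and previous work

Let $\pi:M\to\mathbb R$ be a fibred manifold of dimension $n+1$. We work on $J^1\pi$, or on any open subset of it, with coordinates $(t,x^i,y^i)$. All objects are smooth.

The vertical bundle $V$ is spanned by the fields $\partial_{y^i}$. A 1-form is *semi-basic* if it vanishes on $V$. The vertical endomorphism $J$ and a semispray $S$ have the form

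$$J=\partial_{y^i}\otimes(dx^i-y^i\,dt),\qquad S=\partial_t+y^i\partial_{x^i}-2G^i(t,x,y)\,\partial_{y^i}.$$

**A dot denotes the Lie derivative $\mathcal L_S$.** As in [3], the horizontal and vertical projectors, the Jacobi endomorphism and the dynamical covariant derivative are

$$h=\tfrac12(\mathrm{Id}-\dot J+S\otimes dt),\qquad v=\mathrm{Id}-h,\qquad \Phi=v\circ\dot h,\qquad \nabla X=h[S,hX]+v[S,vX].$$

The operator $\nabla$ acts as $S$ on functions and extends to tensors by the Leibniz rule. For an endomorphism $A$, a 2-form $\beta$ and a 1-form $\theta$, put

$$A^*\beta=\beta(A\,\cdot,A\,\cdot),\qquad i_A\beta=\beta(A\,\cdot,\cdot)+\beta(\cdot,A\,\cdot),\qquad d_A\theta=i_A\,d\theta-d(\theta\circ A).$$

**Theorem 1** (Bucataru–Constantinescu [3, Theorem 5.2]). *Let $\theta$ be a semi-basic 1-form. Then $\mathcal L_S\theta$ is closed if and only if the following five conditions hold:*

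- **(H1)** $d_J\theta\wedge dt=0$;
- **(H2)** $d_h\theta\wedge dt=0$;
- **(H3)** $d_\Phi\theta\wedge dt=0$;
- **(H4)** $\nabla d\theta\wedge dt=0$;
- **(DS)** *$i_Sd\theta$ is a dual symmetry, that is, $\mathcal L_S(i_Sd\theta)=0$.*

The statement in [3] also assumes $d_J\theta\neq0$. That assumption is not needed, and no rank condition is imposed.

### Known proofs

The paper [3] contains two proofs.

The intrinsic proof, in its §5.1, uses Frölicher–Nijenhuis commutation formulae, three auxiliary tensors $\Gamma,\mathbb F,\Psi$, and commutation rules for $\nabla$. It obtains (H3) and (H4) together, by deriving and solving a pair of linear relations. The converse is a separate computation.

The coordinate proof, in its §5.2, is the shortest earlier proof I know. It rests on the structure equations of an adapted coframe, which involve the components of the connection and of $\Phi$. It expands the six forms $d\theta$, $\mathcal L_Sd\theta$, $d_J\theta$, $d_h\theta$, $d_\Phi\theta$ and $\nabla d\theta$, compares coefficients, and identifies (DS) with a Jacobi equation.

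The autonomous theorem is due to Bucataru and Dahl [5, Theorem 4.1]. Later treatments of the case $d_J\theta=0$ [6] and of autonomous systems with external forces [4] also use the commutation calculus.

The idea of studying an $S$-invariant 2-form for which $V$ is isotropic goes back to Crampin [7] and to Crampin, Prince and Thompson [8]. The theorem of [8], recently reproved in [9], concerns 2-forms of maximal rank annihilated by $S$. Evaluating a Lie derivative on horizontal and vertical vectors is standard in this subject; see for example [2]. The view of $h$ and $\Phi$ as successive derivatives of $J$ is developed in [1]. Part (b) of the lemma below also occurs as a step in [3, 4, 6].

### What is new

The proof is organised around one observation. Consider the list

$$V\text{ is isotropic},\qquad \text{(H1)},\qquad \text{(H2)},\qquad \text{(H3)}.$$

Once the earlier entries hold, *each condition on $d\theta$ is the preceding condition on $\mathcal L_Sd\theta$.* The conditions can therefore be read off one at a time, and the same formulae give the converse.

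This removes the adapted coframe, the connection and curvature components, the auxiliary tensors, the commutation rules for $\nabla$ and the Jacobi equation. Section 2 is the complete proof and uses no result from the references.

The observation also gives a sharper theorem, which to my knowledge is new.

**Theorem 2.** *Conditions (H1) and (DS) imply (H2) and (H3). Hence $\mathcal L_S\theta$ is closed if and only if (H1), (H4) and (DS) hold. For $n\ge2$, none of these three conditions follows in general from the other four conditions of Theorem 1.*

The earlier redundancy results for semi-basic forms that I know either assume homogeneity [5] or change $\theta$ by a basic form [4]. Theorem 2 does neither.

## 2. Proof of Theorem 1

### Unwinding the definitions

Let $D=\ker dt$, so that the tangent bundle is $\mathbb RS\oplus D$. A form $\omega$ satisfies $\omega\wedge dt=0$ exactly when its restriction to $D$ vanishes. Since $\mathcal L_Sdt=0$, the bracket $[S,\cdot\,]$ preserves sections of $D$. So does $J$, with $JD=V$. Hence all the operators $\mathcal L_S,J,h,v,\Phi,\nabla$ restrict to $D$.

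We recall why $h$ and $v$ are projectors. Modulo $V$ we have $[S,\partial_{x^i}]\equiv0$ and $[S,\partial_{y^i}]\equiv-\partial_{x^i}$. The formula $\dot JX=[S,JX]-J[S,X]$ then gives

$$\dot JS=0,\qquad \dot J\partial_{y^i}=\partial_{y^i},\qquad \dot J\partial_{x^i}\equiv-\partial_{x^i}\pmod V.$$

Thus $v$ is a projector onto $V$, and $vS=0$. Put $H=hD$. Then $D=H\oplus V$, and on $D$ the definitions read

$$\dot J=2v-\mathrm{Id}=\mathrm{Id}-2h,\qquad \Phi X=v[S,hX].$$

A subbundle $W$ is *isotropic* for a 2-form $\beta$ if $\beta$ vanishes on $W\times W$. If $V$ is isotropic, expanding $\beta(X-hX,Y-hY)=0$ gives

$$i_h\beta-\beta=h^*\beta.\tag{1}$$

### The lemma

**Lemma.** *Let $\beta$ be a 2-form on $D$ for which $V$ is isotropic, that is, $J^*\beta=0$.*

- **(a)** $i_J\beta=J^*\dot\beta$.
- **(b)** *If $i_J\beta=0$, then $2h^*\beta=i_J\dot\beta$.*
- **(c)** *If $h^*\beta=0$, then $i_\Phi\beta=-h^*\dot\beta$.*
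- **(d)** *If $h^*\beta=0$, then $\nabla\beta$ vanishes on $V\times V$ and on $H\times H$, and equals $\dot\beta$ on $H\times V$.*

*Proof.* (a) Differentiate $J^*\beta=0$. Since $\dot J=2v-\mathrm{Id}$ and $V$ is isotropic,

$$0=J^*\dot\beta+\beta(\dot J\,\cdot,J\,\cdot)+\beta(J\,\cdot,\dot J\,\cdot)=J^*\dot\beta-i_J\beta.$$

(b) Differentiate $i_J\beta=0$. By $\dot J=\mathrm{Id}-2h$ and (1),

$$0=i_J\dot\beta+i_{\dot J}\beta=i_J\dot\beta+2\beta-2i_h\beta=i_J\dot\beta-2h^*\beta.$$

(c) Differentiate $\beta(hX,hY)=0$. Since both $H$ and $V$ are isotropic,

$$-\dot\beta(hX,hY)=\beta([S,hX],hY)+\beta(hX,[S,hY])=\beta(\Phi X,Y)+\beta(X,\Phi Y).$$

(d) The operator $\nabla$ preserves sections of the isotropic bundles $V$ and $H$, so $\nabla\beta$ vanishes on $V\times V$ and $H\times H$. For sections $X$ of $H$ and $U$ of $V$,

$$(\nabla\beta-\dot\beta)(X,U)=\beta(v[S,X],U)+\beta(X,h[S,U])=0.\qquad\square$$

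### The theorem

Put $\beta=d\theta|_D$. The bundle $V$ is involutive and $\theta$ vanishes on it, so $V$ is isotropic for $d\theta$. Since $\theta\circ J=\theta\circ\Phi=0$ and $\theta\circ h=\theta$, the definition of $d_A$ and (1) give

$$d_J\theta=i_Jd\theta,\qquad d_h\theta=h^*d\theta,\qquad d_\Phi\theta=i_\Phi d\theta.\tag{2}$$

So (H1)–(H4) say, respectively,

$$i_J\beta=0,\qquad h^*\beta=0,\qquad i_\Phi\beta=0,\qquad \nabla\beta=0.$$

If $\dot\beta=0$, parts (a)–(d) give these four equations in turn. Conversely, if the four equations hold, then $\dot\beta$ vanishes on $V\times V$ by (a), on $H\times H$ by (c), and on $H\times V$ by (d). Therefore

$$\text{(H1)–(H4)}\iff(\mathcal L_Sd\theta)|_D=0.\tag{3}$$

Since $\mathcal L_S$ commutes with $i_S$, condition (DS) says that $i_S\mathcal L_Sd\theta=0$. The tangent bundle is $\mathbb RS\oplus D$, so the five conditions together say that $\mathcal L_Sd\theta=d\mathcal L_S\theta$ vanishes. $\square$

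*Remark.* In the autonomous case, take $D$ to be the whole tangent bundle of velocity space. The same lemma and the same proof of (3) then give [5, Theorem 4.1].

## 3. Proof of Theorem 2

Assume (H1) and (DS), and keep $\beta=d\theta|_D$. By Cartan's formula and (DS),

$$\mathcal L_S\mathcal L_Sd\theta=d\,(i_S\mathcal L_Sd\theta)=0,$$

so $\ddot\beta=0$. By (H1) and (a), $V$ is isotropic for $\dot\beta$. The lemma therefore applies to $\dot\beta$, and its parts (a) and (b) give

$$i_J\dot\beta=0,\qquad h^*\dot\beta=0.$$

Parts (b) and (c), applied to $\beta$, now give (H2) and (H3). The stated equivalence follows from Theorem 1.

For independence, take the free particle $S=\partial_t+y^i\partial_{x^i}$. Here $H$ is spanned by the $\partial_{x^i}$, we have $\Phi=0$, and $\nabla\partial_{x^i}=\nabla\partial_{y^i}=0$. In the following table, (H1)–(H4) can be read from the second column and (DS) from the third.

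| $\theta$ | $\beta$ | $\mathcal L_Sd\theta$ | Only condition that fails |
|---|---|---|---|
| $y^1\,dx^2$ | $dy^1\wedge dx^2$ | $dy^1\wedge dy^2$ | (H1) |
| $t\,y^1\,dx^1$ | $t\,dy^1\wedge dx^1$ | $dy^1\wedge(dx^1-y^1dt)$ | (H4) |
| $t\,y^1\,dt$ | $0$ | $dy^1\wedge dt$ | (DS) |

This proves Theorem 2. $\square$

## 4. Lagrangians and first integrals

For completeness we also derive the companion results of [3], which connect Theorem 1 with the inverse problem of the calculus of variations. Nothing in this section is used above. The proof of Proposition 3(i) is essentially the one in [3].

The Poincaré–Cartan form of a function $L$ is $\theta_L=L\,dt+dL\circ J$. The function $L$ is a *Lagrangian for $S$* if $\dot\theta_L=dL$; this is the Euler–Lagrange system $S(\partial L/\partial y^i)=\partial L/\partial x^i$. It is *regular* if the matrix $(\partial^2L/\partial y^i\partial y^j)$ is invertible. A semi-basic 1-form $\theta$ is *non-degenerate* if $d\theta+i_Sd\theta\wedge dt$ has rank $2n$.

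Let $\sigma$ be a semi-basic 1-form. Differentiating $\sigma\circ J=0$ and using $\dot J=2v-\mathrm{Id}+S\otimes dt$ gives

$$\sigma=\sigma(S)\,dt+\dot\sigma\circ J.\tag{4}$$

In particular, $\sigma=0$ whenever $\sigma(S)=0$ and $\dot\sigma=0$.

**Proposition 3** ([3, Theorem 4.5, Proposition 4.6 and §5.1]). *Let $\theta$ be a semi-basic 1-form.*

- **(i)** *The form $\dot\theta$ is closed if and only if locally $\theta=\theta_L+f\,dt$, where $L$ is a Lagrangian for $S$ and $Sf=0$.*
- **(ii)** *In that case, on the domain of $L$ and $f$, we have $i_Sd\theta=-df$. Moreover, $\theta$ is non-degenerate if and only if $L$ is regular, and $d_J\theta=0$ if and only if $df=0$.*
- **(iii)** *If only (H1)–(H4) hold, then still locally $\theta=\theta_L+f\,dt$, with $L$ a Lagrangian for $S$ and $f$ some function.*

Thus, locally, $S$ has a regular Lagrangian exactly when there is a non-degenerate semi-basic $\theta$ with $\mathcal L_S\theta$ closed. One can always choose this form to be $\theta_L$. One can choose it with $d_J\theta\ne0$ exactly when $S$ also has a non-constant first integral.

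*Proof.* (i) If $\theta$ has the stated form, then $\dot\theta=dL$. Conversely, write $\dot\theta=dL$ locally. By (4), $\theta=\theta_L+f\,dt$ with $f=\theta(S)-L$. Then $Sf=\dot\theta(S)-dL(S)=0$, and hence $\dot\theta_L=\dot\theta=dL$.

(ii) Cartan's formula gives $i_Sd\theta=\dot\theta-d(\theta(S))=-df$.

The form $d\theta+i_Sd\theta\wedge dt$ is annihilated by $S$ and agrees with $d\theta$ on $D$. As $V$ is isotropic, this form has rank $2n$ exactly when the matrix $d\theta(\partial_{y^i},\partial_{x^j})=\partial^2L/\partial y^i\partial y^j$ is invertible.

By (H1), $d_J\theta$ vanishes exactly when $i_Sd_J\theta=-df\circ J$ does, that is, when $df$ is semi-basic. Since $df(S)=0$ and $\mathcal L_Sdf=0$, formula (4) shows that this happens exactly when $df=0$.

(iii) By (3), $\dot\theta$ is closed on each level set of $t$. The Poincaré lemma with parameter $t$ gives a local function $L$ with $\dot\theta=dL$ on $D$. Formula (4) again gives $\theta=\theta_L+f\,dt$. The form $\dot\theta_L=\dot\theta-(Sf)\,dt$ agrees with $dL$ on $D$. It also agrees with $dL$ on $S$, because $\theta_L(S)=L$. $\square$

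**Proposition 4** ([3, Theorem 5.1]). *Let $\theta$ be semi-basic with $d_J\theta=0$. The following are equivalent:* (i) *$\dot\theta$ is closed;* (ii) *$\dot\theta$ is exact;* (iii) *$\dot\theta=d(\theta(S))$;* (iv) *$d_h\theta=0$.*

*Proof.* Put $\alpha=i_Sd\theta=\dot\theta-d(\theta(S))$. By (2), $\alpha\circ J=i_Sd_J\theta=0$, so $\alpha$ is semi-basic. By (2) again, $i_Sd_h\theta=\alpha\circ h=\alpha$. Hence (iv) implies (iii), and clearly (iii) implies (ii), which implies (i).

If (i) holds, then $\dot\alpha=0$ by (DS). Since also $\alpha(S)=0$, formula (4) gives $\alpha=0$. Thus $i_Sd_h\theta=0$, which together with (H2) gives (iv). $\square$

## References

Theorem and section numbers for [3] and [5] refer to the arXiv versions.

[1] J. C. Álvarez Paiva and C. E. Durán, *Geometric invariants of fanning curves*, arXiv:math/0502481.

[2] M. Barbero-Liñán, M. Farré Puiggalí and D. Martín de Diego, *Inverse problem for Lagrangian systems on Lie algebroids and applications to reduction by symmetries*, Monatsh. Math. 180 (2016), 665–691; arXiv:1503.01794.

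[3] I. Bucataru and O. Constantinescu, *Helmholtz conditions and symmetries for the time dependent case of the inverse problem of the calculus of variations*, J. Geom. Phys. 60 (2010), 1710–1725; arXiv:0908.1631.

[4] I. Bucataru and O. Constantinescu, *Generalized Helmholtz conditions for non-conservative Lagrangian systems*, arXiv:1409.4895.

[5] I. Bucataru and M. F. Dahl, *Semi-basic 1-forms and Helmholtz conditions for the inverse problem of the calculus of variations*, J. Geom. Mech. 1 (2009), 159–180; arXiv:0903.1169.

[6] O. Constantinescu, *Formal integrability for the nonautonomous case of the inverse problem of the calculus of variations*, SIGMA 8 (2012), 059; arXiv:1203.1716.

[7] M. Crampin, *On the differential geometry of the Euler–Lagrange equations, and the inverse problem of Lagrangian dynamics*, J. Phys. A 14 (1981), 2567–2575.

[8] M. Crampin, G. E. Prince and G. Thompson, *A geometrical version of the Helmholtz conditions in time-dependent Lagrangian dynamics*, J. Phys. A 17 (1984), 1437–1447.

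[9] G. E. Prince, T. Mestdag and D. Martín de Diego, *Variational inverse problems for second order ODEs with and without constraints*, arXiv:2606.05550 (2026).
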